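\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\dz}{\,\mathrm dx\mathrm dt}
\newcommand{\eps}{\varepsilon}
\newcommand{\pw}[1]{\boldsymbol{#1}^{p-1}}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Higher integrability without intrinsic cylinders]
{Higher integrability for doubly nonlinear parabolic systems
without intrinsic cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35B65, 35K40, 35K55}

\begin{abstract}
We give a short proof of the gradient higher integrability theorem of
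B\"ogelein, Duzaar, Kinnunen and Scheven for doubly nonlinear parabolic
systems. The system is tested with the difference between the localized
solution and its projection, at each fixed time, onto a convex set of
Lipschitz maps. No intrinsic geometry is needed, and one argument covers
all exponents $1<p<\infty$ in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with parabolic systems modeled on Trudinger's equation
\begin{equation}\label{model}
 \partial_t\big(|u|^{p-2}u\big)-\Div\big(|Du|^{p-2}Du\big)
 =\Div\big(|F|^{p-2}F\big)
 \quad\text{in }\Omega_T:=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain and $u$ takes values in $\R^N$.
B\"ogelein, Duzaar, Kinnunen \& Scheven \cite{BDKS} proved that $Du$ is
locally integrable to some power larger than $p$ as soon as $F$ is, provided
that
\begin{equation}\label{range}
 \max\big\{\tfrac{2n}{n+2},1\big\}<p<\tfrac{2n}{(n-2)_+}.
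\end{equation}
They work on cylinders whose shape depends on both $u$ and $Du$. This calls
for a gluing lemma, separate parabolic Sobolev--Poincar\'e inequalities for
$p\le2$ and $p\ge2$, a construction of the cylinders, a Vitali type lemma
adapted to them, and a stopping time argument.

Our purpose is to prove their theorem, including its quantitative estimate,
without any of these steps. The restriction \eqref{range} turns out to be
unnecessary; see Theorem~\ref{thm:main}.

The idea is as follows. Let $U$ be the product of $u$ and a cut-off function.
For a level $\lambda>0$ and a fixed time $t$, let $v(t)$ maximize
\[
 \int\Big[|U(t)|^{p-2}U(t)\cdot v-\tfrac1p|v|^p\Big]\dx
 \qquad\text{under the constraint }|Dv|\le\lambda .
\]
The map $v$ has two properties. First, since the constraint does not depend
on time, the time derivative drops out when the system is tested with $U-v$:
\[
 \int_\R\big\langle\partial_t\big(|U|^{p-2}U\big),U-v\big\rangle\dt=0 .
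\]
Second, $v=U$ wherever a \emph{spatial} maximal function of $DU$ is small
compared with $\lambda$. This is Proposition~\ref{prop:trunc}, a statement
about Sobolev maps that involves neither time nor the system. Together the two
properties give a reverse H\"older inequality on the level sets of $|DU|$, and
the theorem follows by integration in $\lambda$. The outside tools are the weak
type bound for the Hardy--Littlewood maximal function and the
Sobolev--Poincar\'e inequality on Euclidean balls.

Higher integrability originates in work of Gehring \cite{Gehring} and Meyers \&
Elcrat \cite{ME}. Parabolic systems were treated by Giaquinta \& Struwe
\cite{GiSt} for quadratic growth and by Kinnunen \& Lewis \cite{KL1} for
$p$-growth; for the porous medium case see \cite{GS,BDKoS}. The method of
\cite{BDKS} has been extended to general powers under the time derivative in
\cite{BDS,MSS}. Saari \& Schwarzacher \cite{SS} removed the upper bound in
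\eqref{range} for non-negative scalar solutions with $F=0$. All of
\cite{KL1,GS,BDKoS,BDS,MSS,SS} rely on intrinsic cylinders. For systems, the
removal of the upper bound is stated as an open problem in \cite{SS,MSS}, and
we know of no earlier solution. Local boundedness and higher integrability for
subcritical systems are studied in \cite{BDGL,Li}, and we make no claim of
priority for small $p$.

Several of our ingredients are borrowed. Lipschitz truncation along level sets
of a maximal function goes back to Acerbi \& Fusco \cite{AF}. Lewis
\cite{Lewis} improved integrability by testing with truncations and
integrating over the level. Parabolic truncations, built on space-time Whitney
coverings, appear in \cite{KL2,DSSV}. Our $v(t)$ is a projection in the sense
of Bregman \cite{Bregman}, for the distance given by the boundary term
$\mathfrak b$ of \cite{BDKS}, and it solves a gradient-constrained variational
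inequality of the kind studied by Brezis \& Stampacchia \cite{BS}.
Lemma~\ref{lem:identity} adapts the convexity proof of the chain rule of Alt \&
Luckhaus \cite{AL}. The final integration is the usual proof of Gehring's
lemma, also used in \cite{BDKS}. What we have not found elsewhere is the
observation that the projection is itself a Lipschitz truncation, and its use
in place of intrinsic scaling.

\section{Notation and the main result}

\subsection{Notation}
For $z_o=(x_o,t_o)$ we set
$Q_\rho(z_o):=B_\rho(x_o)\times(t_o-\rho^p,t_o+\rho^p)$. A center is omitted
when it is the origin. Mean values are denoted by $\fint$, and
$u(t):=u(\cdot,t)$. Vectors and matrices carry the Euclidean norm, and
$\pw a:=|a|^{p-2}a$, with the value $0$ at $a=0$. Throughout,
\[
 1<p<\infty,\qquad p':=\tfrac p{p-1},\qquad q:=\max\{1,p-1\}<p .
\]
The letter $c$ stands for positive constants that may change from line to
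line. They depend only on $n,p$ in Sections~\ref{sec:aux} and
\ref{sec:trunc}, and only on $n,p,\nu,L$ afterwards.

\subsection{Assumptions and the main result}
Let $\mathbf A\colon\Omega_T\times\R^N\times\R^{Nn}\to\R^{Nn}$ be a
Carath\'eodory function such that, with constants $0<\nu\le L$,
\begin{equation}\label{growth}
 \mathbf A(x,t,u,\xi)\cdot\xi\ge\nu|\xi|^p,\qquad
 |\mathbf A(x,t,u,\xi)|\le L|\xi|^{p-1}
\end{equation}
for a.e.\ $(x,t)$ and all $(u,\xi)$. The general form of \eqref{model} is
\begin{equation}\label{system}
 \partial_t\pw u=\Div\mathbf S\quad\text{in }\Omega_T,
 \qquad\text{where }\ \mathbf S:=\mathbf A(x,t,u,Du)+|F|^{p-2}F .
\end{equation}

\begin{definition}
Let $F\in L^p(\Omega_T,\R^{Nn})$. A \emph{weak solution} of \eqref{system} is
a map $u\in C^0([0,T];L^p(\Omega,\R^N))\cap L^p(0,T;W^{1,p}(\Omega,\R^N))$
with
\begin{equation}\label{weak}
 \iint_{\Omega_T}\big[\pw u\cdot\partial_t\varphi
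 -\mathbf S\cdot D\varphi\big]\dz=0
 \qquad\text{for all }\varphi\in C_0^\infty(\Omega_T,\R^N).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Let $n,N\ge1$ and $1<p<\infty$. There are $\eps_o\in(0,1]$ and $c\ge1$,
depending only on $n,p,\nu,L$, with the following property. Let $u$ be a weak
solution of \eqref{system} with $F\in L^\sigma(\Omega_T,\R^{Nn})$ for some
$\sigma>p$, and put $\eps_1:=\min\{\eps_o,\frac\sigma p-1\}$. Then
\[
 Du\in L^{(1+\eps_1)p}_{\rm loc}(\Omega_T,\R^{Nn}),
\]
and for all $\eps\in(0,\eps_1]$ and $Q_{2R}(z_o)\subseteq\Omega_T$,
\begin{align*}
 \fint_{Q_R(z_o)}|Du|^{(1+\eps)p}\dz
 &\le c\bigg[\fint_{Q_{2R}(z_o)}\Big[\frac{|u|^p}{(2R)^p}+|Du|^p\Big]\dz
 \bigg]^{\eps}\fint_{Q_{2R}(z_o)}|Du|^p\dz\\
 &\quad+c\fint_{Q_{2R}(z_o)}|F|^{(1+\eps)p}\dz .
\end{align*}
\end{theorem}

This contains \cite[Theorem~2.2]{BDKS}, where \eqref{range} is assumed and the
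large bracket has an additional summand $1$.

\section{Auxiliary material}\label{sec:aux}

We record some standard facts in the form in which they are used.

\begin{lemma}\label{lem:mono}
For $a,b\in\R^N$ and $s:=|b-a|$ we have
\begin{align*}
 (\pw b-\pw a)\cdot(b-a)&\ge\tfrac1c(1+|a|)^{p-2}\min\{s^2,s^p\},\\
 |\pw b-\pw a|&\le c\,(1+|a|)^{p-2}\big(s+s^{p-1}\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $s>0$. We start from the classical inequalities
\[
 (\pw b-\pw a)\cdot(b-a)\ge\tfrac1c(|a|+|b|)^{p-2}s^2,\qquad
 |\pw b-\pw a|\le c\,(|a|+|b|)^{p-2}s,
\]
valid with $c=c(p)$; cf.\ \cite[Lemma~8.3]{Giusti}. The sums $|a|+|b|$ and
$|a|+s$ differ by a factor of at most $2$, and the quotient
$(|a|+s)/(|a|+1)$ lies between $1$ and $s$. Both claims follow.
\end{proof}

Let $Mg(x):=\sup_{\rho>0}\fint_{B_\rho(x)}|g|\,\mathrm dy$ be the maximal
function on $\R^n$. For $g\in L^1(\R^n)$ and $s>0$ one has
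\cite[Chapter~I, \S1]{Stein}
\begin{equation}\label{weaktype}
 |\{Mg>2s\}|\le\frac cs\int_{\{|g|>s\}}|g|\dx .
\end{equation}

\begin{lemma}\label{lem:point}
If $x_o$ is a Lebesgue point of $f\in W^{1,q}(\R^n,\R^N)$, then
\[
 \fint_{B_\rho(x_o)}|f-f(x_o)|^q\dx\le c\,\rho^q\,M(|Df|^q)(x_o)
 \qquad\text{for all }\rho>0 .
\]
\end{lemma}

\begin{proof}
Let $f_r$ be the mean of $f$ on $B_r(x_o)$ and $m^q:=M(|Df|^q)(x_o)$.
Poincar\'e's inequality gives $\fint_{B_r(x_o)}|f-f_r|^q\dx\le c\,(rm)^q$, and
hence $|f_{r/2}-f_r|\le c\,rm$. Summing over $r=2^{-j}\rho$, $j\ge0$, we get
$|f(x_o)-f_\rho|\le c\,\rho m$, and the claim follows.
\end{proof}

\section{Lipschitz truncation by projection}\label{sec:trunc}

Let $B\subset\R^n$ be an open ball and $d(x):=\dist(x,\R^n\setminus B)$. Maps
on $B$ are extended by zero. For $\lambda>0$ let
\[
 K_\lambda:=\big\{v\colon\R^n\to\R^N\text{ Lipschitz}:\
 v=0\text{ outside }B,\ |Dv|\le\lambda\text{ a.e.}\big\}.
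\]
This set is convex, and compact with respect to uniform convergence. Its
elements satisfy $|v|\le\lambda d$. The functional
\[
 J(f,v):=\int_B\Big[\pw f\cdot v-\tfrac1p|v|^p\Big]\dx,
 \qquad f,v\in L^p(B,\R^N),
\]
is continuous in $(f,v)$ and strictly concave in $v$. By Young's inequality,
the maximizer of $J(f,\cdot)$ in the whole of $L^p(B,\R^N)$ is $f$. We define
$P_\lambda f$ as the unique maximizer of $J(f,\cdot)$ in $K_\lambda$. Clearly
$P_\lambda0=0$. Differentiating along segments in $K_\lambda$, we see that
$v=P_\lambda f$ satisfies
\begin{equation}\label{VI}
 \int_B(\pw v-\pw f)\cdot(v-\psi)\dx\le0
 \qquad\text{for all }\psi\in K_\lambda .
\end{equation}
If $f_j\to f$ in $L^p$, then every uniform cluster point of $P_\lambda f_j$
maximizes $J(f,\cdot)$ in $K_\lambda$. By compactness and uniqueness,
$P_\lambda$ is therefore continuous from $L^p$ to $C^0$.

The next result is the core of the paper.

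\begin{proposition}\label{prop:trunc}
There is $\delta=\delta(n,p)\in(0,1)$ such that for all
$f\in W_0^{1,p}(B,\R^N)$ and $\lambda>0$ we have $P_\lambda f=f$ a.e.\ on
$\{M(|Df|^q)\le2(\delta\lambda)^q\}$. Consequently,
\begin{equation}\label{badset}
 |\{P_\lambda f\ne f\}|\le\frac c{\lambda^q}
 \int_{\{|Df|>\delta\lambda\}}|Df|^q\dx .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{weaktype}, the first assertion implies the second. Since
$P_\lambda f=\lambda P_1(f/\lambda)$, we may take $\lambda=1$. Put $v:=P_1f$.
After a translation, it suffices to prove $v(0)=f(0)$ when $0\in B$ is a
Lebesgue point of $f$ with $M(|Df|^q)(0)\le2\delta^q$. The constants below do
not depend on $\delta$.

\emph{Step 1: A comparison map.}
By Lemma~\ref{lem:point},
$\fint_{B_\rho}|f-f(0)|^q\dx\le c\,(\delta\rho)^q$ for all $\rho>0$. For
$\rho=3d(0)$ the ball $B_\rho$ contains a ball of radius $d(0)$ that is
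disjoint from $B$. Since $f=0$ there, we obtain $|f(0)|\le c\,\delta\,d(0)$.
Thus the map
\[
 \ell(x):=\frac{d(x)}{d(0)}f(0)
\]
vanishes outside $B$ and satisfies $\ell(0)=f(0)$ and $|D\ell|\le c\,\delta$.
For small $\delta$ it follows that
\begin{equation}\label{close}
 \ell\in K_{1/2}\qquad\text{and}\qquad
 \fint_{B_\rho}|f-\ell|^q\dx\le c\,(\delta\rho)^q\quad\text{for all }\rho>0 .
\end{equation}
The map $w:=v-\ell$ is bounded and $2$-Lipschitz. We assume $w(0)\ne0$ and
derive a contradiction.

\emph{Step 2: Choice of a scale.}
Let $\alpha:=n+2p+2$ and $\kappa:=\frac1{2\alpha}$. The set
$\{x:|w(x)|\ge\kappa|x|\}$ is a compact neighborhood of the origin. Pick a
point $y$ in it with maximal norm $r>0$. Replacing $B$ by $r^{-1}B$ and each
map $g\in\{f,v,\ell,w\}$ by $r^{-1}g(r\,\cdot)$ preserves both $v=P_1f$ and
\eqref{close}. So we may assume $r=1$, and then
\begin{equation}\label{cone}
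 |y|=1,\qquad|w(y)|=\kappa,\qquad|w(x)|\le\kappa|x|\quad\text{for }|x|\ge1 .
\end{equation}

\emph{Step 3: A competitor.}
Let $\theta(x):=\min\{1,|x|^{-\alpha}\}$. We have $D\theta=0$ in $B_1$ and
$|D\theta|=\alpha\theta/|x|$ outside, so \eqref{cone} gives
$|w||D\theta|\le\frac12\theta$ a.e. The map
$\psi:=v-\theta w=(1-\theta)v+\theta\ell$ vanishes outside $B$, and
\[
 |D\psi|\le(1-\theta)|Dv|+\theta|D\ell|+|w||D\theta|
 \le(1-\theta)+\tfrac12\theta+\tfrac12\theta=1 .
\]
Hence $\psi\in K_1$, and \eqref{VI} yields
\[
 \int_{\R^n}\theta\,(\pw v-\pw\ell)\cdot w\dx
 \le\int_{\R^n}\theta\,(\pw f-\pw\ell)\cdot w\dx .
\]
We apply Lemma~\ref{lem:mono} with $a=\ell(x)$ on both sides and divide by
$(1+|\ell(0)|)^{p-2}$. As $\ell$ is $1$-Lipschitz and $|p-2|\le p$, we have
\[
 (1+|x|)^{-p}\le\Big(\frac{1+|\ell(x)|}{1+|\ell(0)|}\Big)^{p-2}\le(1+|x|)^p,
\]
and therefore
\begin{equation}\label{compare}
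 \int_{\R^n}\frac{\theta\min\{|w|^2,|w|^p\}}{(1+|x|)^p}\dx
 \le c\int_{\R^n}\theta\,(1+|x|)^p\,|w|\,
 \big[|f-\ell|+|f-\ell|^{p-1}\big]\dx .
\end{equation}

\emph{Step 4: Conclusion.}
By \eqref{cone}, $|w|\ge\kappa/2$ on $B_{\kappa/4}(y)\subset B_2$. So the
left-hand side of \eqref{compare} is at least $1/c$. On the right-hand side we
use $|w(x)|\le\kappa+2|x-y|\le3(1+|x|)$. Moreover, \eqref{close} and
H\"older's inequality show that
\[
 \int_{B_\rho}\big[|f-\ell|+|f-\ell|^{p-1}\big]\dx
 \le c\,(\delta+\delta^{p-1})\,\rho^{n+p}\qquad\text{for }\rho\ge1 .
\]
Splitting $\R^n$ into $B_1$ and the annuli $B_{2^j}\setminus B_{2^{j-1}}$,
$j\ge1$, we arrive at
\[
 1\le c\,(\delta+\delta^{p-1})\sum_{j=0}^\infty2^{j(p+1-\alpha)}\,2^{j(n+p)}
 =2c\,(\delta+\delta^{p-1}).
\]
This is false if $\delta=\delta(n,p)$ is small enough.
\end{proof}

\section{Energy bounds}\label{sec:energy}

From now on $u$ and $Q_{2R}(z_o)$ are as in Theorem~\ref{thm:main}. Passing to
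$R^{-1}u(x_o+Rx,t_o+R^pt)$ and $F(x_o+Rx,t_o+R^pt)$ changes neither the
structure \eqref{growth}--\eqref{system} nor the asserted estimate. We may thus
assume $z_o=0$ and $R=1$.

For $\rho\in\{\frac32,2\}$ we use the notation of Section~\ref{sec:trunc} with
$B=B_\rho$, and define
\[
 \zeta(x,t):=\min\{1,2d(x)\}\,\min\{1,2(\rho^p-|t|)_+\},\qquad
 \eta:=\zeta^{p'},\qquad U:=\eta u .
\]
Then $0\le\eta\le1$, with $\eta=1$ on $Q_{\rho-1/2}$ and $\eta=0$ outside
$Q_\rho$. Both $\eta$ and $\eta^{p-1}=\zeta^p$ are Lipschitz with constant
$c(p)$. From $d\,|D\zeta|\le\zeta$ we get
\begin{equation}\label{cutoff}
 d\,|D\eta^{p-1}|\le p\,\eta^{p-1}.
\end{equation}
We extend $U$ by zero outside $Q_\rho$ and set
$v_\lambda(t):=P_\lambda(U(t))$ for $t\in\R$. By the continuity of
$P_\lambda$, the map $v_\lambda$ is continuous in $(x,t)$. Both $U$ and
$v_\lambda$ belong to $C^0(\R;L^p(B,\R^N))\cap L^p(\R;W_0^{1,p}(B,\R^N))$ and
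vanish for $|t|\ge\rho^p$. For a map $\varphi$ in this space we abbreviate
\[
 \mathcal E[\varphi]:=\mathbf S\cdot D(\eta^{p-1}\varphi)
 -(\partial_t\eta^{p-1})\,\pw u\cdot\varphi\quad\text{in }Q_\rho,
\]
and $\mathcal E[\varphi]:=0$ elsewhere. The weak formulation enters only
through the following identity.

\begin{lemma}\label{lem:identity}
Let $v=U$ or $v=v_\lambda$. Then, for every $\tau\in\R$,
\[
 J\big(U(\tau),v(\tau)\big)+\int_{-\infty}^\tau\int_B\mathcal E[v]\dz=0 .
\]
\end{lemma}

\begin{proof}
Since $\pw u,\mathbf S\in L^{p'}(Q_2)$, identity \eqref{weak} extends by
density to Lipschitz test functions that vanish outside $Q_\rho$. Testing with
$\eta^{p-1}\varphi$, where $\varphi\in C_0^\infty(B\times\R,\R^N)$, we find
that $W:=\pw U=\eta^{p-1}\pw u$ satisfies
$\iint W\cdot\partial_t\varphi\dz=\iint\mathcal E[\varphi]\dz$. This means that
\[
 \partial_tW\in L^{p'}\big(\R;W^{-1,p'}(B,\R^N)\big),\qquad
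 \langle\partial_tW,\varphi\rangle=-\int_B\mathcal E[\varphi]\dx .
\]
The quotients $\frac1h[W(\cdot+h)-W]$ are the Steklov averages of
$\partial_tW$, so they converge to $\partial_tW$ in this space as $h\to0$.

The function $\Psi(t):=J(U(t),v(t))$ is continuous and has compact support. In
both cases $v(t)$ maximizes $J(U(t),\cdot)$ in a set that does not depend on
$t$, namely $L^p(B,\R^N)$ or $K_\lambda$. Hence, for all $t,h\in\R$,
\[
 \Psi(t+h)\ge J\big(U(t+h),v(t)\big)
 =\Psi(t)+\int_B\big[W(t+h)-W(t)\big]\cdot v(t)\dx .
\]
Integration over $t\in(-\infty,\tau)$ gives
\[
 \int_\tau^{\tau+h}\Psi\dt\ge
 \int_{-\infty}^\tau\int_B\big[W(t+h)-W(t)\big]\cdot v(t)\dz .
\]
We divide by $h$. The limit $h\downarrow0$ yields
$\Psi(\tau)\ge\int_{-\infty}^\tau\langle\partial_tW,v\rangle\dt$, and the
limit $h\uparrow0$ yields the opposite inequality.
\end{proof}

Next we bound the two integrands pointwise. On $Q_\rho$ we put
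\[
 G:=|DU|,\qquad H:=|u|+|F| .
\]
Then $\big|G-\eta|Du|\big|\le c\,|u|$, and so
$\eta^{p-1}|\mathbf S|\le c\,(G+H)^{p-1}$. By \eqref{growth} and Young's
inequality,
\begin{align}
 \mathcal E[U]&=\eta^p\,\mathbf S\cdot Du
 +p\,\eta^{p-1}\mathbf S\cdot(u\otimes D\eta)
 -\eta\,(\partial_t\eta^{p-1})|u|^p\notag\\
 &\ge\tfrac\nu2\eta^p|Du|^p-c\,H^p\ \ge\ \tfrac1cG^p-c\,H^p .\label{EU}
\end{align}
From $|Dv_\lambda|\le\lambda$, $|v_\lambda|\le\lambda d\le2\lambda$ and
\eqref{cutoff} we get $|D(\eta^{p-1}v_\lambda)|\le(1+p)\lambda\eta^{p-1}$ and
\begin{equation}\label{Ev}
 |\mathcal E[v_\lambda]|
 \le c\,\lambda\big[\eta^{p-1}|\mathbf S|+|u|^{p-1}\big]
 \le c\,\lambda\,(G+H)^{p-1}.
\end{equation}

Now take $\rho=2$ and $v=U$ in Lemma~\ref{lem:identity}. Since
$J(f,f)=\frac1{p'}\int_B|f|^p\dx$ and $\eta=1$ on $Q_{3/2}$, inequality
\eqref{EU} gives the usual energy bound
\begin{equation}\label{sup}
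 \sup_{|t|<(3/2)^p}\int_{B_{3/2}}|u(t)|^p\dx\le c\,\lambda_o^p,
 \qquad\text{where }\ \lambda_o^p:=\fint_{Q_2}\big[|u|^p+|F|^p\big]\dz .
\end{equation}

\section{Reverse H\"older inequality on level sets}

For the rest of the paper $\rho=\frac32$, $B=B_{3/2}$ and $Q:=Q_{3/2}$. All
level sets are taken in $Q$. Note that $G=|Du|$ on $Q_1$.

\begin{proposition}\label{prop:level}
There is $c_*=c_*(n,p,\nu,L)$ such that, for every $\lambda>0$,
\begin{equation}\label{level}
 \iint_{\{G>\lambda\}}G^p\dz
 \le c_*\lambda^{p-q}\iint_{\{G>\lambda\}}G^q\dz
 +c_*\iint_{\{H>\lambda\}}H^p\dz .
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:identity} with $\tau=\rho^p$ shows that $\mathcal E[U]$ and
$\mathcal E[v_\lambda]$ both have integral zero over $Q$. Let
$E:=\{U\ne v_\lambda\}$. Almost everywhere on $Q\setminus E$ we have
$DU=Dv_\lambda$, and hence $\mathcal E[U]=\mathcal E[v_\lambda]$ and
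$G\le\lambda$. Consequently,
\[
 \iint_E\mathcal E[U]\dz=\iint_E\mathcal E[v_\lambda]\dz .
\]
We insert \eqref{EU} and \eqref{Ev} and apply Young's inequality to get
\begin{align*}
 \iint_{\{G>\lambda\}}G^p\dz\le\iint_EG^p\dz
 &\le c\iint_E\big[\lambda^p+H^p\big]\dz\\
 &\le c\,\lambda^p|E|+c\iint_{\{H>\lambda\}}H^p\dz .
\end{align*}
To bound $|E|$, we apply \eqref{badset} to $f=U(t)$ and integrate in $t$. On
$\{\delta\lambda<G\le\lambda\}$ we have $G^p\le\lambda^{p-q}G^q$. Altogether,
\[
 \iint_{\{G>\delta\lambda\}}G^p\dz
 \le c\,\lambda^{p-q}\iint_{\{G>\delta\lambda\}}G^q\dz
 +c\iint_{\{H>\delta\lambda\}}H^p\dz .
\]
This is \eqref{level} at the level $\delta\lambda$.
\end{proof}

\section{Higher integrability: Proof of Theorem~\ref{thm:main}}

We set
\[
 \eps_o:=\min\Big\{\frac1{n+1},\frac{p-q}{2c_*p}\Big\}
\]
and fix $\eps\in(0,\eps_1]$. No constant below depends on $\eps$. We may
assume $\lambda_o>0$, since otherwise $u=0$ on $Q_2$.

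\subsection{Lower order terms}
Let $g(x,t):=|u(x,t)-\fint_Bu(t)\,\mathrm dy|$ on $Q$. By \eqref{sup} we have
$|u|\le g+c\,\lambda_o$ and $\int_Bg(t)^p\dx\le c\,\lambda_o^p$. For
$0\le s\le\frac1{n+1}$, the exponent $\frac p{1-s}$ is at most
$\frac{p(n+1)}n$, which is admissible in the Sobolev--Poincar\'e inequality
for $W^{1,p}(B)$. Together with H\"older's inequality, this gives on almost
every time slice
\begin{equation}\label{sobolev}
 \int_Bg^{(1+s)p}\dx
 \le\bigg[\int_Bg^p\dx\bigg]^s\bigg[\int_Bg^{\frac p{1-s}}\dx\bigg]^{1-s}
 \le c\,\lambda_o^{sp}\int_B|Du|^p\dx .
\end{equation}
Choose $c_1=c_1(n,p,\nu,L)$ such that $G\le c_1(|Du|+g+\lambda_o)$ and
$H\le c_1(|F|+g+\lambda_o)$ on $Q$, and let $\lambda_1:=2c_1\lambda_o$. Then
$G\le2c_1(|Du|+g)$ on $X:=\{G>\lambda_1\}$, and $H\le2c_1(|F|+g)$ on
$Y:=\{H>\lambda_1\}$. Thus \eqref{sobolev}, with $s=0$ and with $s=\eps$,
implies
\begin{equation}\label{lower}
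 \lambda_1^{\eps p}\iint_XG^p\dz+\iint_YH^{(1+\eps)p}\dz\le c\,\mathrm I,
\end{equation}
where
\[
 \mathrm I:=\lambda_o^{\eps p}\fint_{Q_2}|Du|^p\dz
 +\fint_{Q_2}|F|^{(1+\eps)p}\dz<\infty .
\]

\subsection{Proof of the gradient estimate}
For $k>\lambda_1$ let $G_k:=\min\{G,k\}$. We multiply \eqref{level} by
$\eps p\,\lambda^{\eps p-1}$ and integrate over $\lambda\in(\lambda_1,k)$. By
Fubini's theorem,
\[
 \iint_XG^p\big[G_k^{\eps p}-\lambda_1^{\eps p}\big]\dz
 \le\frac{c_*\eps p}{p-q}\iint_XG^qG_k^{p-q+\eps p}\dz
 +c_*\iint_YH^{(1+\eps)p}\dz .
\]
By the choice of $\eps_o$, the first term on the right is at most
$\frac12\iint_XG^pG_k^{\eps p}\dz$. This quantity is finite, so it can be
absorbed. Using \eqref{lower} and letting $k\to\infty$, we obtain
\[
 \iint_XG^{(1+\eps)p}\dz\le c\,\mathrm I .
\]
On $Q_1$ we have $|Du|=G$, and on $Q_1\setminus X$ we have
$|Du|^{(1+\eps)p}\le\lambda_1^{\eps p}|Du|^p$. Hence
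\[
 \fint_{Q_1}|Du|^{(1+\eps)p}\dz\le c\,\mathrm I .
\]
It remains to remove $F$ from the factor $\lambda_o^{\eps p}$. We have
$\lambda_o^{\eps p}\le[\fint_{Q_2}|u|^p\dz]^\eps+[\fint_{Q_2}|F|^p\dz]^\eps$,
and by Young's and Jensen's inequalities
\[
 \bigg[\fint_{Q_2}|F|^p\dz\bigg]^\eps\fint_{Q_2}|Du|^p\dz
 \le\bigg[\fint_{Q_2}|Du|^p\dz\bigg]^{1+\eps}+\fint_{Q_2}|F|^{(1+\eps)p}\dz .
\]
This gives the estimate of Theorem~\ref{thm:main} for $R=1$, and by scaling for
every $R$. Taking $\eps=\eps_1$, we conclude that
$Du\in L^{(1+\eps_1)p}_{\rm loc}(\Omega_T,\R^{Nn})$. \qed

\end{document}
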